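# A short proof of geometric ergodicity for the multivariate COGARCH(1,1) volatility process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stelzer and Vestweber proved that an irreducible, aperiodic multivariate COGARCH(1,1) volatility process is geometrically ergodic under any one of five drift conditions. We give a short, elementary proof of their full theorem. One scalar computation covers all five conditions and every moment order. A Baire category argument on pairs of starting points replaces the theory of petite sets, and no ergodic theorem is quoted. The proof needs weaker hypotheses than the original. In a separate section we verify these for an example that the original paper could only simulate, and for driving noise of infinite activity.

## 1. Statement and context

### Setting

Let $X$ be the cone of positive semidefinite $d\times d$ matrices, with its relative topology. We write $|\cdot|$ for the Euclidean norm and the associated operator norm. Fix real $d\times d$ matrices $A,B$, a positive definite matrix $C$, and a Lévy process $L$ in $\mathbb R^d$ with Lévy measure $\nu$. The volatility process started at $x\in X$ solves

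$$
Y_t=x+\int_0^t(BY_s+Y_sB^\top)\,ds+\sum_{0<s\le t}AV_{s-}^{1/2}\,\Delta L_s\Delta L_s^\top\,V_{s-}^{1/2}A^\top,
\qquad V_t=C+Y_t. \tag{1}
$$

Like Stelzer and Vestweber [SV], we start from the well-posedness of the model [S, Theorems 3.2 and 4.4]. Equation (1) has a unique global $X$-valued solution, which is càdlàg and of finite variation. It is a Markov process whose semigroup $P_t$ preserves bounded continuous functions (the Feller property).

We use the definitions of [SV, Section 6.1].

* $Y$ is **$\mu$-irreducible** if $\mu(E)>0$ implies $\int_0^\infty P_t(x,E)\,dt>0$ for every $x$.
* A set $S$ is **small** if there are $m>0$ and a nonzero measure $\lambda$ with $P_m(x,\cdot)\ge\lambda$ for all $x\in S$.
* $Y$ is **aperiodic** if there are a small set $S$, charged by a maximal irreducibility measure, and a time $T$ such that $P_t(x,S)>0$ for all $x\in S$ and $t\ge T$.

For a signed measure $\sigma$ and a function $f\ge1$, put $\|\sigma\|_f=\int f\,d|\sigma|$. We omit the subscript when $f=1$.

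Given a positive definite matrix $\eta$, put

$$
\ell(x)=\operatorname{tr}(\eta x),\qquad Q=\eta B+B^\top\eta,\qquad M=A^\top\eta A,\qquad \Theta=\{v\in X:\ell(v)=1\}.
$$

The set $\Theta$ is compact. Let

$$
K_A=\max_{v\in\Theta}\operatorname{tr}(Mv),\qquad K_B=\max_{v\in\Theta}\operatorname{tr}(Qv),
$$

and let $\Sigma=\int yy^\top\nu(dy)$ when this integral exists.

**Theorem 1** ([SV, Theorem 4.3]). *Let $Y$ be aperiodic and $\mu$-irreducible, where the support of $\mu$ has nonempty interior. Suppose that, for some positive definite $\eta$ and some $p>0$ with $\int_{|y|\ge1}|y|^{2p}\nu(dy)<\infty$, one of the following holds.*

* (i) *$p=1$ and $Q+|\Sigma|M$ is negative definite.*
* (ii) *$p=1$ and $Q+|M|\Sigma$ is negative definite.*
* (iii) *$p\le1$, $\int|y|^{2p}\nu(dy)<\infty$, and $pK_B+\int\big((1+K_A|y|^2)^p-1\big)\nu(dy)<0$.*
* (iv) *$p\ge1$ and $pK_B+\int\big(2^{p-1}(1+K_A|y|^2)^p-1\big)\nu(dy)<0$.*
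* (v) *$p\ge1$ and $K_B+\max\{2^{p-2},1\}K_A\int|y|^2(1+K_A|y|^2)^{p-1}\nu(dy)<0$.*

*Then $Y$ has a unique stationary distribution $\pi$, this distribution has a finite $p$-th moment, and $Y$ is positive Harris recurrent. Moreover, with $u=1+\ell^p$, there are $c<\infty$ and $\rho<1$ such that*

$$
\|P_t(x,\cdot)-\pi\|_u\le c\,u(x)\rho^t\qquad(x\in X,\ t\ge0).
$$

### Previous work

The only proof of Theorem 1 that I know is the original one. The later paper [RS] quotes the result. The original proof has four parts:

1. It estimates the generator on $u$ in four separate computations.
2. It proves a separate lemma on finiteness of moments.
3. It shows that $u$ is in the domain of the extended generator. For $p<1$ the gradient of $u$ is singular at $0$, which is handled by a compound Poisson approximation.
4. It invokes the theory of petite sets [MT], two theorems of Down, Meyn and Tweedie [DMT], and a theorem from [BFS] for skeleton chains.

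In dimension one, geometric ergodicity is treated by Fasen [F] and Kevei [Ke]. For general chains in discrete time, the recent note [At] gives a short route through the Hairer–Mattingly theorem [HM]. It quotes the two facts that compact sets are petite and that petite sets are small.

### What is new

Section 2 is a complete proof of Theorem 1. It replaces parts 1–3 by one scalar estimate and part 4 by a short direct argument. Beyond well-posedness and basic measure theory, it uses only the chain rule for functions of finite variation, the compensation formula for Poisson jumps, Baire's theorem and Lévy's zero–one law.

Two observations account for the simplification. First, the jumps in (1) are homogeneous in $V$, and $V$ stays away from zero. Using $\ell(V)^p$ instead of $1+\ell(Y)^p$ therefore removes both the singularity and the error terms in the jump estimate. Second, the total variation distance between two transition laws is nonincreasing in time and lower semicontinuous in the starting points. These two properties turn pointwise overlap into uniform overlap at one fixed time.

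The proof gives a stronger statement. For $v\in\Theta$ and $y\in\mathbb R^d$, define

$$
q(v,y)=y^\top v^{1/2}Mv^{1/2}y,\qquad j(v,y)=(1+q(v,y))^p-1\ge0,\qquad J(v)=\int j(v,y)\,\nu(dy).
$$

**Theorem 2.** *The conclusions of Theorem 1 hold for $\eta$ and $p>0$ under the following assumptions.*

* **(H)** *There is $a>0$ such that $p\operatorname{tr}(Qv)+J(v)\le-2a$ for all $v\in\Theta$.*
* **(a)** *For all $x,x'\in X$ there is $t$ such that $P_t(x,\cdot)$ and $P_t(x',\cdot)$ are not mutually singular.*
* **(b)** *There is a nonempty open set $G$ such that, for every $x\in X$ and every nonempty open $U\subset G$, we have $P_t(x,U)>0$ for all large $t$.*

**Credit for the ingredients.** The functional $\ell$ and the elementary bounds in Step 1 come from [SV]. Separating radius from direction goes back to Khasminskii [Kh]. Stopping a Lyapunov function that is smooth at the origin is standard [MT3, Ke]. Baire's theorem is applied to Feller chains in [MT, Chapter 6]. The conclusion of Step 3 is known as the local Dobrushin condition [Ku]. The contraction in Step 4 is the argument of Hairer and Mattingly [HM], in the overlap form used in [HMS], and we give it in full.

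## 2. The proof

Step 1 reduces Theorem 1 to Theorem 2. Steps 2–4 prove Theorem 2.

### Step 1. The hypotheses of Theorem 1 imply (H), (a) and (b)

Recall that $\operatorname{tr}(RR')\le|R|\operatorname{tr}R'$ for $R,R'\in X$. In cases (i) and (ii), this gives

$$
J(v)=\operatorname{tr}(Mv^{1/2}\Sigma v^{1/2})\le\min\{|\Sigma|\operatorname{tr}(Mv),\ |M|\operatorname{tr}(\Sigma v)\},
$$

and (H) follows by compactness of $\Theta$. In the other cases, $q(v,y)\le\operatorname{tr}(Mv)|y|^2\le K_A|y|^2$ gives

$$
p\operatorname{tr}(Qv)+J(v)\le pK_B+\int\big((1+K_A|y|^2)^p-1\big)\,\nu(dy).
$$

The right side is negative in case (iii) by assumption, and in case (iv) because $2^{p-1}\ge1$. It is negative in case (v) because $(1+r)^p-1\le pr(1+r)^{p-1}$ for $r\ge0$ and $p\ge1$. This proves (H).

Take $S,T,m,\lambda$ from the definition of aperiodicity. Given $x$, irreducibility provides $s$ with $P_s(x,S)>0$. Then $P_t(x,S)>0$ for all $t\ge s+T$. Since $P_{t+m}(x,\cdot)\ge P_t(x,S)\lambda$, we obtain

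$$
P_t(x,\cdot)\ \text{dominates a positive multiple of }\lambda\text{ for all large }t. \tag{2}
$$

This proves (a).

Let $G$ be the interior of the support of $\mu$. A nonempty open $U\subset G$ has $\mu(U)>0$. By irreducibility and Tonelli's theorem, $\lambda P_r(U)>0$ for some $r$. Together with (2), this proves (b).

### Step 2. A moment bound

**Claim.** *For a suitable $b>0$, the function $W(x)=\ell(C+x)^p/b$ satisfies*

$$
P_tW\le e^{-at}W+1\qquad(t\ge0). \tag{3}
$$

Put $Z_t=\ell(V_t)$, $\theta_t=V_t/Z_t\in\Theta$ and $\gamma=-\operatorname{tr}(QC)$. Apply $\ell$ to (1). The drift of $Z$ is $\operatorname{tr}(QY_t)=Z_t\operatorname{tr}(Q\theta_t)+\gamma$, and a jump at time $t$ multiplies $Z$ by $1+q(\theta_{t-},\Delta L_t)$. Since $Z\ge\ell(C)>0$, the chain rule applies for every $p>0$:

$$
Z_t^p=Z_0^p+\int_0^t\big(pZ_s^p\operatorname{tr}(Q\theta_s)+p\gamma Z_s^{p-1}\big)\,ds+\sum_{0<s\le t}Z_{s-}^p\,j(\theta_{s-},\Delta L_s).
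$$

Choose $b>0$ such that $p\gamma z^{p-1}\le az^p+ab$ for all $z\ge\ell(C)$. By (H), the integrand is at most $-a(Z_s^p-b)-Z_s^pJ(\theta_s)$. Hence $R_t=e^{at}(Z_t^p-b)$ satisfies

$$
R_t\le R_0+\sum_{0<s\le t}e^{as}Z_{s-}^p\,j(\theta_{s-},\Delta L_s)-\int_0^te^{as}Z_{s-}^p\,J(\theta_{s-})\,ds.
$$

Stop at $\tau_k=\inf\{s:Z_s>k\}$. By (H), $J$ is bounded on $\Theta$, so the stopped integral is bounded. By the compensation formula it has the same expectation as the stopped sum. Thus $\mathbb E_xR_{t\wedge\tau_k}\le R_0$.

We have $\tau_k\to\infty$ and $R_{t\wedge\tau_k}\ge-be^{at}$. Fatou's lemma therefore gives $\mathbb E_xR_t\le R_0$, which implies (3).

### Step 3. Uniform overlap on compact sets

Let $f\ge1$ be continuous. Then $\|\sigma\|_f$ is the supremum of $\int g\,d\sigma$ over bounded continuous $g$ with $|g|\le f$. By the Feller property, $\|P_t(x,\cdot)-P_t(x',\cdot)\|_f$ is therefore lower semicontinuous in $(x,x')$. Testing against the same functions $g$ shows that, for probability measures $\alpha,\alpha'$,

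$$
\|\alpha P_t-\alpha'P_t\|_f\le\iint\|P_t(x,\cdot)-P_t(x',\cdot)\|_f\;\alpha(dx)\,\alpha'(dx'). \tag{4}
$$

Put $D_t(x,x')=\|P_t(x,\cdot)-P_t(x',\cdot)\|$. This is at most $2$ and is nonincreasing in $t$. So the sets

$$
F_n=\{(x,x'):D_n(x,x')\le2-1/n\},\qquad n=1,2,\dots,
$$

are closed and increasing.

**Claim.** *Every compact subset of $X\times X$ lies in $F_n$ for all large $n$.*

By (a), the sets $F_n$ cover $X\times X$. By Baire's theorem applied in $G\times G$, some $F_k$ contains $U\times U'$ with $U,U'\subset G$ nonempty and open. Apply (4) at time $k$, with $f=1$, to the measures $P_t(x,\cdot)$ and $P_t(x',\cdot)$. This gives

$$
D_{t+k}(x,x')\le2-\frac1k\,P_t(x,U)\,P_t(x',U').
$$

For any given pair $(x,x')$, assumption (b) makes the product on the right positive for some $t$. The product is lower semicontinuous by the Feller property, so it is bounded away from zero near that pair. Hence every pair lies in the interior of some $F_n$. These interiors form an increasing open cover, which proves the claim.

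### Step 4. Contraction and conclusion

The set $\{W\le16\}$ is compact. Choose $n$ so large that $\{W\le16\}^2\subset F_n$ and $e^{-an}\le1/2$. Put

$$
\beta=\frac1{4n},\qquad f=1+\beta W,\qquad \rho=(1-\beta)^{1/n}.
$$

Fix $x,x'$ and write $w=W(x)+W(x')$. Then $D_n(x,x')\le2-4\beta+\beta w/4$. Indeed, this follows from the choice of $n$ if $w\le16$, and from $D_n\le2$ otherwise. Using (3) and $\beta\le1/4$, we get

$$
\begin{aligned}
\|P_n(x,\cdot)-P_n(x',\cdot)\|_f
&\le D_n(x,x')+\beta(w/2+2)\\
&\le 2-2\beta+\tfrac34\beta w\ \le\ (1-\beta)\big(f(x)+f(x')\big).
\end{aligned}
$$

Let $\sigma$ be a signed measure of total mass zero with $\|\sigma\|_f<\infty$. Applying (4) to its normalized positive and negative parts gives $\|\sigma P_n\|_f\le(1-\beta)\|\sigma\|_f$. Also, (3) gives $P_sf\le2f$ for every $s\ge0$. Therefore

$$
\|\sigma P_t\|_f\le2(1-\beta)^{\lfloor t/n\rfloor}\|\sigma\|_f\le\tfrac83\rho^t\|\sigma\|_f .
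$$

Take $\sigma=\delta_x-P_s(0,\cdot)$, whose norm is at most $f(x)+2f(0)\le3f(x)$. We obtain

$$
\|P_t(x,\cdot)-P_{t+s}(0,\cdot)\|_f\le8f(x)\rho^t\qquad(s,t\ge0). \tag{5}
$$

**Existence and moments.** With $x=0$, (5) shows that $P_t(0,\cdot)$ is Cauchy in the complete norm $\|\cdot\|_f$. Its limit is a probability measure $\pi$ with $\int f\,d\pi<\infty$, so $\pi$ has a finite $p$-th moment. It is stationary because $\pi P_s=\lim_tP_{t+s}(0,\cdot)=\pi$.

**Rate.** Letting $s\to\infty$ in (5) gives $\|P_t(x,\cdot)-\pi\|_f\le8f(x)\rho^t$. This is the asserted estimate, since $f/u$ is bounded above and below by positive constants.

**Uniqueness.** If $\pi'$ is stationary, then $\pi'(E)=\int P_t(x,E)\,\pi'(dx)\to\pi(E)$ by bounded convergence.

**Harris recurrence.** Let $\pi(E)>0$, and let $\Gamma$ be the event $\int_0^\infty1_E(Y_s)\,ds=\infty$. Outside $\Gamma$, the time averages of $1_E(Y_s)$ tend to zero. So for every $x$,

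$$
\mathbb P_x(\Gamma)\ge\lim_{t\to\infty}\frac1t\int_0^tP_s(x,E)\,ds=\pi(E).
$$

The event $\Gamma$ is shift invariant. By Lévy's zero–one law and the Markov property, almost surely

$$
1_\Gamma=\lim_{k\to\infty}\mathbb P_x(\Gamma\mid Y_s,\ s\le k)=\lim_{k\to\infty}\mathbb P_{Y_k}(\Gamma)\ge\pi(E)>0.
$$

Thus $\mathbb P_x(\Gamma)=1$ for every $x$, and $Y$ is positive Harris recurrent. This proves Theorems 1 and 2. ∎

## 3. Two uses of the weaker hypotheses

This section is not needed for Theorem 1.

### Noise of infinite activity

In [SV, Section 5], irreducibility is verified for compound Poisson noise. Remark 5.3(i) there leaves the case of infinite activity open. The next proposition covers both cases. Lebesgue measure on $X$ means that of the space of symmetric matrices.

**Proposition 3.** *Suppose that $A$ is invertible and $e^{Bt}\to0$. Suppose also that $\nu(dy)\ge\varphi(y)\,dy$, where $\varphi\ge0$ is positive almost everywhere on a ball $\{|y|<r\}$. Then there is a nonempty open $G\subset X$ with the following property. For each $x$ and all large $t$, we have $P_t(x,E)>0$ for every Borel $E\subset G$ of positive Lebesgue measure. In particular, $Y$ is irreducible for Lebesgue measure on $G$, and* (a) *and* (b) *hold.*

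*Proof.* We use the variation of constants formula [S, Theorem 3.6]:

$$
Y_t=e^{Bt}xe^{B^\top t}+\sum_{0<s\le t}z_sz_s^\top,\qquad z_s=e^{B(t-s)}AV_{s-}^{1/2}\Delta L_s. \tag{6}
$$

As in [SV], we combine $d$ jumps to reach full rank. Brouwer's theorem will absorb all the other jumps.

Put $\delta=r/(|C^{-1/2}|\,|A^{-1}|\,e^{|B|})$ and $\varepsilon=\delta^2/6$. In the space of symmetric matrices, let

$$
G=\{g:|g-3\varepsilon I|<\varepsilon\},\qquad K=\{g:|g-3\varepsilon I|\le2\varepsilon\}.
$$

Every $g\in K$ is positive definite and satisfies $|g|<\delta^2$. Fix $x$, and fix any $t\ge1$ with $|e^{Bt}xe^{B^\top t}|\le\varepsilon/2$.

*Conditioning.* By decreasing $\varphi$, we may assume that it is integrable. Split the jumps of $L$ into two independent Poisson point processes: marked jumps, with intensity $ds\,\varphi(y)\,dy$, and unmarked jumps. Let $\zeta$ be the sum of $|\Delta L_s|^2$ over the unmarked jumps in $[0,t]$. For every $\zeta_0>0$ we have $\mathbb P(\zeta\le\zeta_0)>0$. To see this, forbid unmarked jumps above a small threshold and apply Markov's inequality to the independent jumps below it.

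Consider the event that $\zeta\le\zeta_0$ and that there are exactly $d$ marked jumps in $[0,t]$, at times $t-1<s_1<\dots<s_d<t$. It has positive probability. On this event, condition on the unmarked jumps and on the times $s_i$.

Let $z$ be the matrix with columns $z_{s_1},\dots,z_{s_d}$. Given the earlier columns, $z_{s_i}$ is the image of $\Delta L_{s_i}$ under a fixed invertible matrix whose inverse has norm at most $r/\delta$. Hence $z$ has a conditional density that is positive almost everywhere on $\{|z|<\delta\}$.

*The endpoint map.* Between the times $s_i$, equation (1) is now a deterministic Stieltjes equation. Its coefficients have linear growth, and they are locally Lipschitz because $V\succeq C$. By Gronwall's inequality, its solution is locally Lipschitz in the initial value. The jump of $Y$ at $s_i$ is a fixed quadratic function of $z_{s_i}$. So $Y_t=\Phi(z)$ with $\Phi$ locally Lipschitz.

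For $|z|<\delta$, put $V^*=\sup_{s\le t}|V_s|<\infty$. Formula (6), applied at all times up to $t$, gives

$$
V^*\le c+c\zeta V^*,\qquad |\Phi(z)-zz^\top|\le\varepsilon/2+c\zeta V^*,
$$

where $c$ depends only on $A,B,C,x,t,\delta$. Take $\zeta_0=\min\{1/(2c),\varepsilon/(4c^2)\}$. Then $V^*\le2c$ and $|\Phi(z)-zz^\top|\le\varepsilon$.

*Covering $G$.* For an orthogonal matrix $O$, define $\Phi_O(g)=\Phi(g^{1/2}O)$ on $K$. This map is Lipschitz and satisfies $|\Phi_O(g)-g|\le\varepsilon$. For $h\in G$, the map $g\mapsto h+g-\Phi_O(g)$ sends $K$ into itself, so it has a fixed point by Brouwer's theorem. Thus $G\subset\Phi_O(K)$.

Let $E\subset G$ have positive measure. Lipschitz maps between spaces of equal dimension send null sets to null sets, so $\Phi_O^{-1}(E)$ has positive measure for every $O$. The polar decomposition $(g,O)\mapsto g^{1/2}O$, with $g$ positive definite, is a diffeomorphism onto the invertible matrices. By Fubini's theorem, $\{z:|z|<\delta,\ \Phi(z)\in E\}$ has positive measure. The conditional probability that $Y_t\in E$ is therefore positive, and so is $P_t(x,E)$. ∎

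Condition (H) implies $\operatorname{tr}(Qv)\le-(2a/p)\ell(v)$ on $X$. Hence $\ell(e^{Bt}e^{B^\top t})$ decays exponentially, and $e^{Bt}\to0$. Theorem 2 and Proposition 3 now give the following.

**Corollary 4.** *Let $A$ be invertible, and let $\nu$ dominate a density that is positive almost everywhere near $0$. If* (H) *holds, and in particular if one of* (i)–(v) *holds, then all conclusions of Theorem 1 hold. The measure $\nu$ may be finite or infinite.*

### The simulated example of Stelzer and Vestweber

The second part of [SV, Example 4.14] takes $d=2$, $A=0.142\,I$, $B=-0.01\,I$, $C=I$, and $\nu$ the standard normal law. The authors' simulations suggest geometric ergodicity with some moment of order $p<1$, but their criteria do not establish it. We verify (H) with $\eta=I$ and $p=1/2$.

Put $\kappa=0.142^2=0.020164$. For $v\in\Theta$ and $y\sim\nu$, the variable $\xi=y^\top vy$ is a convex combination of two independent $\chi_1^2$ variables. Thus $\mathbb E\xi=1$, $\mathbb E\xi^2=1+2\operatorname{tr}(v^2)\ge2$ and $\mathbb E\xi^3\le15$. Since $\sqrt{1+r}\le1+r/2-r^2/8+r^3/16$ for $r\ge0$,

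$$
p\operatorname{tr}(Qv)+J(v)=-0.01+\mathbb E\big(\sqrt{1+\kappa\xi}-1\big)\le-0.01+\frac\kappa2-\frac{\kappa^2}4+\frac{15\kappa^3}{16}<-10^{-5}.
$$

By Corollary 4, this process is geometrically ergodic, and its stationary distribution has a finite moment of order $1/2$.
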